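# On the admissible mass spectra of Viel-dreibein gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which mass spectra Viel-dreibein gravity can have. Earlier work expressed the masses of line theories as series in the couplings and described the logarithmic AdS waves that accompany coincident masses, without deciding for general $N$ which coincidences occur. We solve this problem for any number $N$ of fields, any tree of interactions and any signs $\sigma_I$ of the Einstein-Cartan terms. A spectrum with one Jordan block per mass, and with prescribed kinetic signs, occurs if and only if it contains a massless mode and satisfies one signature equation. This classifies all spectra and critical points of the line theories. On every tree, the largest Jordan rank is exactly $\min(N,2\kappa+1)$, where $\kappa$ is the number of signs $\sigma_I$ in the minority. In particular, $\ln^{N-1}$ waves exist if and only if $|\sum_I\sigma_I|\le1$. The results extend to trees of bimetric and determinant interactions in every dimension $D\ge3$.

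## I. Introduction

The free massive spin-2 field has been understood since Fierz and Pauli [1], but its interactions generically excite the Boulware-Deser ghost [2]. After interactions avoiding this mode were found for one and two metrics [3], Hinterbichler and Rosen formulated the problem for $N$ vielbeins [4]. In three dimensions, Afshar, Bergshoeff and Merbis obtained the required constraints for pairwise couplings whose graph is a tree [5]. These theories are known as Viel-dreibein gravity. More recently, trees that also contain determinant interactions have been argued to be consistent [6].

AdS waves display the spectrum of such theories in exact solutions, because their profiles obey linear equations [7,8]. Ayón-Beato and Rodríguez Querts [9] carried out this analysis for the line theories with arbitrary $N$. They derived an equation $P(\Box)h=0$ of order $2N$ and represented the roots of $P$ by Sturmfels' $\mathscr A$-hypergeometric series [10]. They also wrote the logarithmic solutions for each hypothetical list of root multiplicities. Flinckman [11] then constructed the waves of the determinant interaction in any dimension, with positive kinetic terms. There the mass matrix is diagonalizable and coincident masses produce no logarithms.

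These works start from the couplings, as do the perturbative studies of multigravity mass matrices [12]. They leave open which polynomials $P$ can appear. For general $N$, it was therefore not known which of the critical points described in [9] exist, or in which sign sectors. Critical points of arbitrary rank are known in single-metric higher-derivative gravity [13].

Here we answer this question. In the notation of [9], a line theory with real squared masses admits the multiplicities $(\lambda_1,\dots,\lambda_j)$ if and only if

$$\#\{k:\lambda_k\ \text{odd}\}\ \ge\ |\sigma_1+\dots+\sigma_N| . \tag{1}$$

The nonzero masses can then be placed anywhere, and the order of the signs along the line is irrelevant. The full theorem covers every tree, complex masses, and the kinetic sign of each mode.

The necessity of (1) follows from classical linear algebra [14]. Quarez [15] proved it for tridiagonal matrices with simple roots, and constructed tridiagonal representations whose signs are an output of the construction. The difficulty is sufficiency when both the tree and its signs are prescribed. For equal signs and distinct real eigenvalues, sufficiency goes back to Duarte and to Nylen and Uhlig [16]. For mixed signs, the closest results we know concern tridiagonal matrices: reconstruction from three spectra [17], indefinite and nilpotent Toda lattices [18], and special nilpotent families [19].

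Our proof cuts the tree in two and rejoins the pieces through a weak edge. Switching on weak edges with the implicit function theorem is a known technique [20]. In our case the two pieces may share eigenvalues, and the usual argument fails. The new ingredients are a joining lemma that merges their Jordan blocks with control of the signs, and a proof that a suitable cut always exists. We also use the scaling argument of the nilpotent-Jacobian method [21].

The paper is organized as follows. Section II recalls the AdS waves, and Sec. III treats $N=3$ as a warm-up. Section IV contains the theorem and its consequences for critical points. Section V extends it to higher dimensions and determinant interactions. Section VI gives explicit couplings, and Sec. VII concludes. The inductive proof is in App. A, and the canonical form we need is recalled in App. B.

## II. AdS-wave configurations

An AdS wave of profile $h(u,y)$ has the metric

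$$ds^2=\frac{l^2}{y^2}\left(-h\,du^2-2\,du\,dv+dy^2\right). \tag{2}$$

We use a null frame with $\eta_{+-}=-1$ and $\eta_{22}=1$. The AdS dreibein is $(\bar e^+,\bar e^-,\bar e^2)=(l/y)(du,dv,dy)$, and a dreibein for (2) is

$$E=\bar e+h\,n,\qquad n^-=\tfrac12\bar e^+,\qquad n^+=n^2=0 .$$

The Ricci tensor is [7]

$$\mathrm{Ric}=-\frac{2}{l^2}\,g+\frac12(\Box h)\,\bar e^+\otimes\bar e^+,\qquad \Box=\frac1{l^2}\left(y^2\partial_y^2-y\partial_y\right).$$

Hence the Schouten one-form is $S=-E/(2l^2)-(\Box h)\,n$. Write $(A\times B)_a=\epsilon_{abc}A^b\wedge B^c$ and note that $n\times n=0$. The curvature two-form is then

$$R=E\times S=-\frac1{2l^2}\,E\times E-(\Box h)\,\bar e\times n . \tag{3}$$

It is unchanged by a constant rescaling of the dreibein.

## III. Mass spectra of Drei-dreibein gravity

For three fields, the polynomial found in [9] is $P(x)=x(x^2-\tau x+\delta)$, with

$$\tau=a_{12}\Big(\frac1{w_1}+\frac1{w_2}\Big)+a_{23}\Big(\frac1{w_2}+\frac1{w_3}\Big),\qquad 
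\delta=a_{12}a_{23}\,\frac{w_1+w_2+w_3}{w_1w_2w_3}.$$

Here $w_I$ are kinetic weights of sign $\sigma_I$, and $a_{IJ}\neq0$ are effective couplings. Both are defined in Eq. (6) below.

If the three signs agree, $P$ is the characteristic polynomial of a symmetric tridiagonal matrix with nonzero off-diagonal entries. Its roots are then real and distinct, so no masses coincide. On the other hand, $P=x^3$ is equivalent to

$$w_1+w_2+w_3=0,\qquad a_{12}w_3^2+a_{23}w_1^2=0 .$$

These equations can be solved whenever the signs are mixed, wherever the odd sign sits. The existence of the tricritical point thus depends only on $\sum_I\sigma_I$.

For $N=3$ the Sturmfels series converge only when $4|\delta|\le\tau^2$. We shall see that, for mixed signs, $(\tau,\delta)$ fills the whole plane. A global description of the spectrum therefore needs a different method.

## IV. Mass spectra of Viel-dreibein gravity

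### A. Review of Viel-dreibein gravity

The Lagrangian three-form is [5]

$$\mathcal L=-M_{\rm P}\sum_I\Big(\sigma_I\,e_I\cdot R_I+\frac{m^2}6\alpha_I\,e_I\cdot e_I\times e_I\Big)+\frac{m^2M_{\rm P}}2\sum_{I\ne J}\beta_{IJ}\,e_I\cdot e_I\times e_J ,$$

with $\sigma_I=\pm1$. The theory graph $T$ joins $I$ and $J$ when they interact. We take it to be a tree with $N\ge2$ vertices. The field equations set the torsions to zero and give

$$\sigma_IR_I=\frac{m^2}2\Big[-\alpha_I\,e_I\times e_I+\sum_{J\ne I}\big(2\beta_{IJ}\,e_I\times e_J+\beta_{JI}\,e_J\times e_J\big)\Big]. \tag{4}$$

We consider vacua $e_I=\gamma_I\bar e$. The redefinition $e_I\to-e_I$ only changes the signs of $\sigma_I$ and of some couplings, so we take $\gamma_I>0$. We define

$$s=\sum_I\sigma_I,\qquad \kappa=\tfrac12(N-|s|).$$

Thus $\kappa$ counts the Einstein-Cartan terms whose sign is in the minority.

### B. AdS-waves equation

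Insert $e_I=\gamma_I(\bar e+h_In)$ into (4). By (3), each term is a combination of the independent forms $\bar e\times\bar e$ and $\bar e\times n$. The coefficient of the first gives the vacuum condition

$$-\frac{\sigma_I}{l^2m^2}=-\alpha_I\gamma_I^2+\sum_{J\ne I}\big(2\beta_{IJ}\gamma_I\gamma_J+\beta_{JI}\gamma_J^2\big). \tag{5}$$

After using (5), the coefficient of the second gives the exact linear system

$$w_I\Box h_I=\sum_{J\ne I}a_{IJ}(h_I-h_J),\qquad w_I=\sigma_I\gamma_I,\qquad a_{IJ}=m^2\gamma_I\gamma_J(\beta_{IJ}\gamma_I+\beta_{JI}\gamma_J). \tag{6}$$

For a line, these are the recursion relations of [9], with $m^2$ absorbed into $a_{IJ}$.

The constraint analysis of [5] requires $\beta_{IJ}e_I+\beta_{JI}e_J$ to be invertible on each edge. On our configurations this means $a_{IJ}\ne0$. Apart from that, $\gamma_I$, $a_{IJ}$ and $l$ are free. Indeed, either one of $\beta_{IJ},\beta_{JI}$ can produce any $a_{IJ}$, and (5) then fixes $\alpha_I$.

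Write (6) as $W\Box h=Lh$, where $W=\mathrm{diag}(w_I)$ and $L$ is the weighted Laplacian of $T$. The mass matrix and its characteristic polynomial are

$$K=W^{-1}L,\qquad P(x)=\det(x-K).$$

The roots $\mu$ of $P$ are the squared masses, and we denote their multiplicities by $\lambda_\mu$.

### C. Mass spectrum from signatures

We call $K$ *cyclic* if it has one Jordan block for each eigenvalue. This is automatic when the masses are distinct. It is also automatic for every line theory, since a tridiagonal matrix with nonzero off-diagonal entries has corank at most one.

Near a real eigenvalue of a cyclic $K$, the propagator behaves as

$$(xW-L)^{-1}=\varepsilon_\mu\,\frac{\varphi\varphi^{\mathsf T}}{(x-\mu)^{\lambda_\mu}}+\text{less singular terms}, \tag{7}$$

where $\varphi$ is a real eigenvector and $\varepsilon_\mu=\pm1$ (App. B). For a simple root, $\varepsilon_\mu=\operatorname{sgn}(\varphi^{\mathsf T}W\varphi)$ is the sign of the kinetic term of the mode.

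**Theorem.** *Fix a tree $T$, the signs $\sigma_I$ and the radius $l$. Let $P$ be a real monic polynomial of degree $N$, and assign a sign $\varepsilon_\mu$ to each distinct real root. These data belong to a cyclic mass matrix, for some real couplings, if and only if*

$$P(0)=0\qquad\text{and}\qquad\sum_{\mu\ \text{real},\ \lambda_\mu\ \text{odd}}\varepsilon_\mu=\sum_{I=1}^N\sigma_I . \tag{8}$$

*The couplings can be chosen so that, in addition,*

1. *no eigenvector of $K$ has a vanishing component;*
2. *the map from $(\gamma_I,a_{IJ})$ to the $N-1$ free coefficients of $P$ has rank $N-1$ there.*

The first condition in (8) is necessary because $L$ annihilates $(1,\dots,1)$. The second is necessary by App. B. Sufficiency is proved in App. A.

The number of real roots of odd multiplicity has the parity of $N$, and hence of $s$. Signs obeying (8) therefore exist exactly when this number is at least $|s|$. This gives the following statement.

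**Corollary 1.** *On every tree, the characteristic polynomials of cyclic mass matrices are exactly the real monic polynomials of degree $N$ that vanish at $0$ and have at least $|s|$ real roots of odd multiplicity. If $|s|\le1$, every real monic polynomial of degree $N$ vanishing at $0$ occurs.*

### D. AdS-wave solutions

Let $\varphi_0,\dots,\varphi_{\lambda-1}$ be a Jordan chain, so that $K\varphi_k=\mu\varphi_k+\varphi_{k-1}$ with $\varphi_{-1}=0$. Put $\nu=\sqrt{1+l^2\mu}$. The functions

$$Y_1=\frac yl\cosh\Big(\nu\ln\frac yl\Big),\qquad Y_2=\frac y{l\nu}\sinh\Big(\nu\ln\frac yl\Big)$$

are entire in $\mu$ and satisfy $\Box Y=\mu Y$. Differentiating this equation in $\mu$ shows that

$$h=\sum_{k=0}^{j}\frac{\partial_\mu^{\,j-k}Y_i}{(j-k)!}\,\varphi_k,\qquad j=0,\dots,\lambda-1,\quad i=1,2, \tag{9}$$

solves (6). Taken over all chains, these are $2N$ independent solutions. Their real combinations, with coefficients depending arbitrarily on $u$, form the general solution.

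A block of size $\lambda$ therefore produces logarithms up to $\ln^{\lambda-1}y$. At the Breitenlohner-Freedman value $\mu=-1/l^2$, it produces logarithms up to $\ln^{2\lambda-1}y$.

For the couplings of the theorem, every dreibein sees the whole spectrum. Each component obeys $P(\Box)h_I=0$ by the Cayley-Hamilton theorem. At fixed $u$, the complex solutions with $h_I=0$ form a $\Box$-invariant space. If this space were nonzero, it would contain some $h$ with $\Box h=\mu h$, and hence $Kh=\mu h$. That contradicts property 1. The map $h\mapsto h_I$ is thus injective, and by counting dimensions $h_I$ runs over all solutions of $P(\Box)h_I=0$.

### E. Critical points

For real squared masses, Corollary 1 is the criterion (1). Since the positions of the nonzero roots are arbitrary, every allowed list of multiplicities occurs without tachyons. The maximal logarithmic order can be found even without assuming cyclicity.

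**Corollary 2.** *On every tree, each Jordan block of $K$ has size at most*

$$\chi_{\max}=\min(N,\,2\kappa+1). \tag{10}$$

*Every size $\chi\le\chi_{\max}$ occurs in the massless sector, with all other squared masses positive and simple. Every size $\chi\le\min(N-1,2\kappa+1)$ occurs at any prescribed real nonzero squared mass.*

To prove the bound, recall from App. B that $K$ has at least $|s|=N-2\kappa$ real blocks of odd size. If one block has size $\chi$, there are at most $N-\chi+1$ such blocks, so $\chi\le2\kappa+1$.

Conversely, take a polynomial with one real root of multiplicity $\chi\le2\kappa+1$ and all other roots real and simple. It has $N-2\lfloor\chi/2\rfloor\ge|s|$ real roots of odd multiplicity. Corollary 1 applies as soon as one of the roots is zero.

Three cases are worth noting. A theory with a single wrong-sign term is at most tricritical, however large $N$ is. The massless $\ln^{N-1}$ waves exist if and only if $|s|\le1$. At the Breitenlohner-Freedman value, the highest power of the logarithm that can be reached is exactly $2\min(N-1,2\kappa+1)-1$.

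## V. Higher dimensions and determinant interactions

### A. AdS-waves equation

Consider the Hinterbichler-Rosen action [4] in $D\ge3$ dimensions, normalized as in [11]:

$$\int\Big[\sum_I\frac{\sigma_IM_I^{D-2}}{(D-2)!}\,\epsilon\,R_I\,e_I^{D-2}-\frac2{D!}\sum\beta^{I_1\dots I_D}\,\epsilon\,e_{I_1}\cdots e_{I_D}\Big].$$

Here $\epsilon$ contracts the Lorentz indices, and the symmetric couplings include the cosmological terms. Let $U(\gamma)=\sum\beta^{I_1\dots I_D}\gamma_{I_1}\cdots\gamma_{I_D}$.

Add $D-3$ transverse coordinates to (2) and take $e_I=\gamma_IE_I$, where $E_I=\bar e+h_In$ and $h_I$ is independent of $v$. The Schouten one-form of $E_I$ is $-E_I/(2l^2)-(\Box h_I)\,n/(D-2)$, with $\Box$ the scalar AdS d'Alembertian.

The Weyl tensor drops out of the field equations, and terms with two factors of $n$ vanish. Define $\mathcal E_I=\epsilon\,E_I^{D-1}$ and $\mathcal N=\epsilon\,n\,\bar e^{D-2}$. Using Euler's identity for $\partial_IU$, the $I$th equation becomes

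$$\sigma_IM_I^{D-2}\gamma_I^{D-3}\Big[\frac{\mathcal E_I}{(D-3)!\,l^2}+\frac{2\,\Box h_I}{(D-2)!}\,\mathcal N\Big]+\frac2{D!}\Big[\partial_IU\,\mathcal E_I+\sum_J\gamma_J\,\partial_I\partial_JU\,(h_J-h_I)\,\mathcal N\Big]=0 .$$

The coefficient of $\mathcal E_I$ fixes the cosmological term $\beta^{I\dots I}$. The coefficient of $\mathcal N$ is again (6), now with

$$w_I=\sigma_I(M_I\gamma_I)^{D-2},\qquad a_{IJ}=\frac{\gamma_I\gamma_J\,\partial_I\partial_JU}{D(D-1)}\quad(I\ne J). \tag{11}$$

For a single determinant interaction this agrees with [11]. For pairwise trees, $w_I$ and $a_{IJ}$ are as free as before, so the theorem holds in every dimension.

### B. Mass spectrum

A determinant interaction among a subset of the fields contributes $\rho\,(\sum_I\beta_I\gamma_I)^D$ to $U$, with $\rho\ne0$ and $\beta_I\neq0$. Set $\beta_I\gamma_I=\zeta c_I$ and $C=\sum_Ic_I\neq0$. If $\rho\,\zeta^DC^{D-1}=1$, Eq. (11) gives

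$$a_{IJ}=c_Ic_J/C . \tag{12}$$

Suppose the theory is built from pairwise and determinant interactions, and that the incidence graph between fields and interactions is a tree. *Then the theorem and both corollaries remain true, even with the coefficients $\rho$ prescribed.*

Necessity is unchanged, since it uses only the symmetry of $L$ and its null vector. For sufficiency, choose a central field $0$ in each determinant and replace the determinant by a star centered there. This produces an ordinary tree, to which we apply the theorem.

Now put $c_0=1/\eta$ and $c_J=a_{0J}$ for the other members of the star. The couplings (12) become

$$\frac{a_{0J}}{1+\eta\sum_{J'}a_{0J'}}\quad\text{between $0$ and $J$},\qquad \frac{\eta\,a_{0J}a_{0J''}}{1+\eta\sum_{J'}a_{0J'}}\quad\text{between $J$ and $J''$}.$$

They are analytic in $\eta$ and reduce to the star at $\eta=0$. By property 2 and the implicit function theorem, for small $\eta\ne0$ we can readjust the tree parameters so that $P$ is unchanged.

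Cyclicity, the signs and property 1 are read from the finitely many matrices $P(x)(xW-L)^{-1}|_{x=\mu}$, whose entries are all nonzero. They therefore persist, as does property 2. Finally, taking $\eta$ with the sign of $\rho$ gives $\rho C>0$, so a real $\zeta$ exists.

## VI. Explicit examples

### A. Line theories

For a line, all couplings with a given spectrum can be listed using Stieltjes' classical formulas [22]. Expand the first diagonal entry of the propagator as

$$\big[(xW-L)^{-1}\big]_{11}=\frac{Q(x)}{P(x)}=\sum_{j\ge0}\frac{q_j}{x^{j+1}}.$$

Let $\Delta_k=\det(q_{i+j})$ and $\Delta_k'=\det(q_{i+j+1})$, with $0\le i,j<k$ and $\Delta_0=\Delta_0'=1$. Then

$$w_k=\frac{(\Delta'_{k-1})^2}{\Delta_{k-1}\Delta_k},\qquad a_{k,k+1}=\frac{\Delta'_{k-1}\Delta'_k}{\Delta_k^2}. \tag{13}$$

Conversely, take any $P$ with $P(0)=0$, and any $Q$ of lower degree for which $\Delta_1,\dots,\Delta_N$ and $\Delta'_1,\dots,\Delta'_{N-1}$ are nonzero. Then (13) defines a line theory with polynomial $P$. This parametrization is rational and remains valid at critical points. It does not control the signs $\sigma_k=\operatorname{sgn}(\Delta_{k-1}\Delta_k)$. Corollary 1 says exactly which sign sequences are reached as $Q$ varies.

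A closed family with $P=x^N$ is obtained by giving opposite signs to the two rates of the Ehrenfest chain [23]. Label the fields by $k=0,\dots,N-1$, fix $\mu_0\ne0$, and set

$$w_k=(-1)^k\binom{N-1}k,\qquad a_{k,k+1}=\mu_0\,(N-1-k)\,w_k .$$

The vectors $f_j$ with components $\binom kj$ satisfy $Kf_j=-\mu_0(N-j)f_{j-1}$, with $f_{-1}=0$. Hence $K$ is a single nilpotent block.

### B. Vier-dreibein gravity: $N=4$

With real squared masses, the cyclic spectra have the following multiplicities. Any of the listed roots may be the massless one.

| Signs, in any order | Multiplicities | $\chi_{\max}$ |
|---|---|---|
| $++++$ | $(1,1,1,1)$ | 1 |
| $+++-$ | $(1,1,1,1)$, $(2,1,1)$, $(3,1)$ | 3 |
| $++--$ | all of the above, $(2,2)$, $(4)$ | 4 |

For instance, take the line with $w=(1,1,-1,-1)$ and $(a_{12},a_{23},a_{34})=(1,-2,1)$. Its mass matrix acts as

$$(1,0,0,0)\mapsto(1,-1,0,0)\mapsto(2,0,2,0)\mapsto(2,2,2,2)\mapsto0 .$$

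It therefore supports $\ln^3$ waves although the signs do not alternate.

### C. Determinant interaction

Given $P$ with $P(0)=0$, choose distinct real numbers $d_I$ with $P(d_I)\ne0$, and set

$$c_I=\frac{P(d_I)}{d_I\prod_{J\ne I}(d_I-d_J)},\qquad w_I=\frac{c_I}{d_I}.$$

Lagrange interpolation gives $C=1$. By (12), $K_{IJ}=d_I(\delta_{IJ}-c_J)$, and so

$$\det(x-K)=x\sum_Ic_I\prod_{J\ne I}(x-d_J)=P(x).$$

The null space of $K$ is one-dimensional. Taking $P=x^N$ therefore gives $\ln^{N-1}$ waves for the interaction studied in [11], in every dimension, once mixed kinetic signs are allowed.

## VII. Conclusions

Apart from the massless mode, the cyclic spectra of Viel-dreibein gravity obey a single restriction, the signature equation (8). Neither the shape of the tree nor the placement of the signs matters. The same holds in higher dimensions and with determinant interactions.

This completes the classification of the spectra and critical points of the line theories of [9]. It also sharpens their bound $\chi\le N$ to the exact value (10), valid on every tree. All logarithms caused by Jordan blocks require mixed kinetic signs, so the absence of the Boulware-Deser mode does not make these critical theories unitary.

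Branched trees can also have several Jordan blocks with the same mass. Such spectra obey the signature inequality of App. B and the bound (10), but we have not classified them. Already for equal signs, that question is closely related to the difficult multiplicity problem for symmetric matrices on trees [24].

## Appendix A: Construction of the couplings

### 1. A statement suited to induction

Let $\Sigma=\mathrm{diag}(\sigma_I)$. Let $\mathcal B(T)$ be the space of real symmetric matrices whose off-diagonal entries vanish outside the edges of $T$. For $B\in\mathcal B(T)$ define

$$P_B(x)=\det(x-\Sigma B),\qquad A_B(x)=P_B(x)\,(x\Sigma-B)^{-1}.$$

Up to a sign, the symmetric polynomial matrix $A_B$ is the adjugate of $x\Sigma-B$.

If $\mu$ is a root and $A_B(\mu)\ne0$, then $\mu\Sigma-B$ has corank one. There is then a single Jordan block at $\mu$, and the nonzero columns of $A_B(\mu)$ are eigenvectors of $\Sigma B$. For real $\mu$, write $P_B=(x-\mu)^\lambda\tilde P$ with $\tilde P(\mu)\ne0$. The sign (7) for the pair $(\Sigma,B)$ is

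$$\varepsilon_\mu=\operatorname{sgn}\frac{(A_B)_{II}(\mu)}{\tilde P(\mu)} \tag{A1}$$

for any $I$ for which the numerator is nonzero.

A *signed polynomial* is a real monic polynomial with a sign at each distinct real root. Its *signature* is the sum of the signs at the real roots of odd multiplicity.

**Proposition.** *Let $T$ be a tree with $N\ge1$ vertices and signs $\sigma_I$. Let $(P,\varepsilon)$ be a signed polynomial of degree $N$ and signature $s=\sum_I\sigma_I$. Let $\Omega\subset\mathbb C$ be a finite set containing the roots of $P$. Then there is a $B\in\mathcal B(T)$ such that:*

- *(a) $P_B=P$, with the signs $\varepsilon_\mu$;*
- *(b) no entry of $A_B(x)$ vanishes for any $x\in\Omega$;*
- *(c) the map $B\mapsto P_B$ into the real monic polynomials of degree $N$ is a submersion at $B$.*

For $N=1$ we have $P=x-\mu$ and $\varepsilon_\mu=\sigma_1$. The choice $B=\sigma_1\mu$ gives $A_B=\sigma_1$ and satisfies (a)–(c).

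### 2. Joining two trees

Suppose that removing the edge $IJ$ splits $T$ into $T_1\ni I$ and $T_2\ni J$.

**Lemma.** *Let $P=p_1p_2$. Suppose that $B_i^0\in\mathcal B(T_i)$ satisfies (a)–(c) for the signed polynomial $(p_i,\varepsilon^{(i)})$ and the same set $\Omega$, for $i=1,2$. Assume that at each real root $\mu$ of $P$, with multiplicities $\lambda_1,\lambda_2$ in $p_1,p_2$, one of the following holds:*

- *(α) $\lambda_1,\lambda_2$ are not both odd, and $\varepsilon_\mu^{(i)}=\varepsilon_\mu$ whenever $\lambda_i>0$;*
- *(β) $\lambda_1,\lambda_2$ are both odd, and $\varepsilon^{(1)}_\mu=-\varepsilon^{(2)}_\mu$.*

*Then some $B\in\mathcal B(T)$ satisfies (a)–(c) for $(P,\varepsilon)$.*

**Block identities.** Let $B$ have diagonal blocks $B_1,B_2$ and the entry $B_{IJ}=b$. Write $P_i=P_{B_i}$ and $A_i=A_{B_i}$. Let $f_1$ be column $I$ of $A_1$ and $f_2$ column $J$ of $A_2$. Set $r_1=(A_1)_{II}$ and $r_2=(A_2)_{JJ}$. Schur complements give

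$$P_B=P_1P_2-b^2r_1r_2,\qquad (A_B)_{II}=r_1P_2, \tag{A2}$$

and, for the blocks of $A_B$,

$$A_B^{(12)}=b\,f_1f_2^{\mathsf T},\qquad P_1A_B^{(11)}=P_BA_1+b^2r_2\,f_1f_1^{\mathsf T}. \tag{A3}$$

The same identities hold with the two trees exchanged.

By (c), we can choose $B_i$ near $B_i^0$ as an analytic function of its polynomial $P_i$ near $p_i$. Then $r=r_1r_2$ is an analytic function $r(X)$ of $X=(P_1,P_2)$, with values in the polynomials of degree less than $N$. By (b), its value $r^0$ at $X^0=(p_1,p_2)$ has no zero in $\Omega$.

Put $b^2=t^{N!}$ with $t>0$. By (A2), we must solve

$$P_1P_2=P+t^{N!}\,r(X). \tag{A4}$$

**Factorizing the right-hand side.** First treat $r$ as an independent real polynomial near $r^0$. At a root $\mu$, write $P=(x-\mu)^\lambda\tilde P$ and substitute $x=\mu+t^{N!/\lambda}z$. The equation $P+t^{N!}r=0$ becomes $z^\lambda\tilde P(x)+r(x)=0$. At $(t,r)=(0,r^0)$ it reads

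$$z^\lambda=-r^0(\mu)/\tilde P(\mu). \tag{A5}$$

Its $\lambda$ solutions are simple and nonzero, so they continue analytically in $(t,r)$. For small $t>0$ they give $N$ distinct values of $x$ in total, which are all the roots of $P+t^{N!}r$.

Divide the solutions of (A5) into sets $Z_1,Z_2$ of sizes $\lambda_1,\lambda_2$ as follows.

- At nonreal $\mu$, divide them arbitrarily and use the conjugate division at $\bar\mu$.
- At real $\mu$ with $\lambda_1\lambda_2=0$, there is no choice.
- In case (α) with $\lambda_1,\lambda_2>0$, Eq. (A1) shows that the right side of (A5) has the sign $-\varepsilon^{(1)}_\mu\varepsilon^{(2)}_\mu=-1$. There is at most one real solution. Fill a set of even size with nonreal conjugate pairs, and put the remaining solutions in the other set.
- In case (β), the right side of (A5) is positive and $\lambda$ is even. There are two real solutions, of opposite signs. Put one in each set and complete both sets with conjugate pairs. Choose the assignment so that $\prod_{z\in Z_2}(-z)$ has the sign $\varepsilon_\mu\varepsilon_\mu^{(1)}$.

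Each division is invariant under conjugation. Multiplying the corresponding linear factors therefore defines real monic polynomials $F(t,r)=(F_1,F_2)$, analytic in $(t,r)$, with

$$F_1F_2=P+t^{N!}r,\qquad F(0,r)=X^0\ \text{ for all }r. \tag{A6}$$

In particular, $\partial_rF=O(t)$. The implicit function theorem now solves $X=F(t,r(X))$ near $(0,X^0)$. This solves (A4), and so $P_B=P$ for small $t>0$.

**Property (b).** For small $t$, the entries of $A_1$ and $A_2$ remain nonzero on $\Omega$. By (A3), so do those of $A_B^{(12)}$.

If $x\in\Omega$ is not a root of $P$, then $A_B^{(11)}(x)$ tends to $p_2(x)A_{B_1^0}(x)$, which has no zero entry. If $x$ is a root, then $P_1P_2=b^2r_1r_2\ne0$ there. In that case $A_B^{(11)}=b^2r_2f_1f_1^{\mathsf T}/P_1$, which again has no zero entry. The other diagonal block is treated in the same way.

**The signs.** Let $\mu$ be real with $\lambda_1>0$, and write $p_i=(x-\mu)^{\lambda_i}\tilde p_i$. For small $t>0$, the number $P_2(\mu)$ has the sign of $\tilde p_2(\mu)\prod_{z\in Z_2}(-z)$. By (A1) and (A2), the sign of $B$ at $\mu$ is therefore

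$$\varepsilon^{(1)}_\mu\,\operatorname{sgn}\prod_{z\in Z_2}(-z).$$

In case (β) this equals $\varepsilon_\mu$ by construction. In case (α), label the trees so that $\lambda_1>0$ and $Z_2$ is empty or consists of nonreal conjugate pairs. The product is then positive, and the sign is again $\varepsilon_\mu$. This completes (a).

**Property (c).** Let $\mathsf M$ be the differential of multiplication $(P_1,P_2)\mapsto P_1P_2$ at the solution. It is invertible, because $P_1$ and $P_2$ have no common root for $t>0$. Differentiating (A6) gives $\mathsf M\,\partial_rF=t^{N!}\,\mathrm{id}$. At fixed $t$, the differential of $X\mapsto P_B$ is therefore

$$\mathsf M-t^{N!}\,dr=\mathsf M\,(1-\partial_rF\,dr).$$

This is invertible for small $t>0$, since $\partial_rF=O(t)$. The lemma is proved. ∎

### 3. Cutting the tree and the polynomial

Let $N\ge2$, and assume the proposition for all smaller trees. Let $o_\pm$ count the real roots of odd multiplicity with sign $\pm$, so that $s=o_+-o_-$.

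The polynomial $P$ is a product of one linear factor for each of these roots and of $g$ real quadratics. Each quadratic is irreducible or a perfect square. The numbers of positive and negative vertices of $T$ are then $N_\pm=o_\pm+g$.

Call a cut *admissible* if the sum $s_1$ of the signs in one of its components, $T_1$, obeys

$$-o_-\le s_1\le o_+ . \tag{A7}$$

**An admissible cut suffices.** Let $T_1$ have $N_{1\pm}$ vertices of each sign, and set

$$g_1=\min(g,N_{1+},N_{1-}),\qquad k_\pm=N_{1\pm}-g_1\ge0 .$$

We claim that $k_\pm\le o_\pm$. If $g_1=g$, this follows from $N_{1\pm}\le N_\pm$. Otherwise one of the $k_\pm$ is zero and the other is $|s_1|$, so it follows from (A7).

Form $p_1$ from $g_1$ of the quadratics and from $k_\pm$ of the linear factors of each sign. Put $p_2=P/p_1$, and let both inherit the signs $\varepsilon_\mu$. Their degrees and signatures match those of $T_1$ and $T_2$, and (α) holds at every real root. The induction hypothesis and the lemma then give $B$.

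The following four cases exhaust the possibilities.

**Case 1: $s\ne0$.** By symmetry assume $s>0$, so that $o_+\ge1$. Root the tree at any vertex. Let $s(v)$ be the sum of the signs of $v$ and all its descendants.

Among the vertices with $s(v)\ge0$, which include the root, choose one farthest from the root. Each of its children has sum at most $-1$. Hence

$$0\le s(v)\le1-\#\{\text{children of }v\}.$$

This vertex is not the root, because the root has a child and has sum $s>0$. Cutting the edge to its parent gives $s_1\in\{0,1\}$, which is admissible.

**Case 2: $s=0$ and $o_+=o_-\ge1$.** Cutting off any leaf is admissible.

**Case 3: $o_\pm=0$ and $P$ has a real root $\mu$.** Here $s=0$ and $\lambda_\mu$ is even. Cut off a leaf $I$. Take $p_1=x-\mu$ with sign $\sigma_I$. Take $p_2=P/(x-\mu)$ with sign $-\sigma_I$ at $\mu$ and the inherited signs elsewhere.

The signatures match those of the two trees. Condition (β) holds at $\mu$, and (α) holds at the other real roots. The induction hypothesis and the lemma again give $B$.

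**Case 4: $P$ has no real root.** Again $s=0$ and $N$ is even. Case 3 provides a matrix $B^0$ on $T$ for $x^N$, with either sign and with $\Omega=\{0\}$.

By (c), for small $\theta>0$ there are matrices $B_\theta\to B^0$ with $P_{B_\theta}(x)=\theta^NP(x/\theta)$. The matrix $B=B_\theta/\theta$ then satisfies

$$P_B=P,\qquad A_B(x)=\theta^{1-N}A_{B_\theta}(\theta x).$$

Since $A_{B_\theta}(\theta x)\to A_{B^0}(0)$, property (b) holds on any given finite set for small $\theta$. Property (c) is open and invariant under scaling. There are no signs to check. The proposition is proved. ∎

### 4. Recovering the gravitational couplings

Assume (8), and apply the proposition with $\Omega$ equal to the set of roots of $P$. By (b), every edge entry of $B$ is nonzero, since otherwise $A_B$ would be block diagonal.

Let $\varphi$ be a column of $A_B(0)$. It is real, has no zero component, and satisfies $B\varphi=0$. With $V=\mathrm{diag}(\varphi_I)$, define

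$$W=V\Sigma V,\qquad L=VBV .$$

The rows of $L$ sum to zero. Thus $L$ is a weighted Laplacian of $T$, and the couplings are

$$\gamma_I=\varphi_I^2>0,\qquad a_{IJ}=-\varphi_IB_{IJ}\varphi_J\ne0 .$$

We have $K=V^{-1}\Sigma BV$ and $(xW-L)^{-1}=V^{-1}(x\Sigma-B)^{-1}V^{-1}$. Hence $K$ is cyclic, has the required polynomial and signs, and satisfies property 1.

By (c), the equation $P_B(0)=0$ defines a smooth hypersurface near $B$. On it, $B\mapsto P_B$ is a submersion onto the monic polynomials vanishing at zero. This map factors through the smooth map $B\mapsto(\gamma_I,a_{IJ})$ just constructed, which gives property 2. The theorem is proved. ∎

## Appendix B: Canonical form and signatures

We use the following classical result [14]. Let $W$ and $L$ be real symmetric matrices, with $W$ invertible, and let $K=W^{-1}L$. Let $\Pi_\lambda$ be the $\lambda\times\lambda$ matrix with ones on the antidiagonal and zeros elsewhere.

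There is a real basis in which $K$ has real Jordan form and the bilinear form $W$ is block diagonal. A real Jordan block of size $\lambda$ is accompanied by the block $\varepsilon\,\Pi_\lambda$ of $W$, with $\varepsilon=\pm1$. A pair of conjugate nonreal blocks of size $\lambda$ is accompanied by $\Pi_{2\lambda}$.

For cyclic $K$, evaluating $(xW-L)^{-1}=(x-K)^{-1}W^{-1}$ in this basis gives (7), with the same sign $\varepsilon$.

The signature of $\Pi_\lambda$ is $1$ for odd $\lambda$ and $0$ for even $\lambda$. Sylvester's law of inertia therefore gives, for any $K$,

$$s=\sum_{\text{real blocks of odd size}}\varepsilon .$$

In particular, there are at least $|s|$ real blocks of odd size. For cyclic $K$, this identity is the second condition in (8).
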